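# The Characterization Theorem in Gaussian Spaces: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identification of $U$-functionals with the $S$-transforms of generalized Gaussian functionals is derived from one-variable function theory and a single finite-dimensional Gaussian integral.

## 1. Introduction

In white noise analysis a generalized random variable is usually constructed by writing down its $S$-transform and appealing to a characterization theorem. Such theorems go back to Kondratiev [11], Lee [16], and Potthoff and Streit [18]. Applications can be found in [10] and, recently, in [8]. The general version is Theorem 11 of Kondratiev, Leukert, Potthoff, Streit and Westerkamp [12]. Its hypotheses are weak: the functional is given on a *real* nuclear space, it extends to an entire function along each real line, and its growth is controlled only at complex multiples of real vectors.

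The proof in [12] has two stages. First, Siciak's cross theorem [19] on separately analytic functions is quoted to extend the functional to the complexified space. Then the Taylor coefficients are turned into Fock space kernels by Cauchy estimates with an optimized radius, a polarization estimate, the kernel theorem, and a summation over tensor bases. The versions in [14, Theorem 8.2] and [3] assume analyticity on the complexified space, so they do not cover the first stage. There is also a note of Kubo and Kuo [13] on a simple proof for Hida distributions, which we have not been able to consult.

Our purpose is to prove the theorem under the hypotheses of [12] without either stage.

1. The cross theorem is replaced by a short lemma on entire functions of one variable, which follows from Jensen's inequality and Fatou's lemma.
2. No kernels are constructed. One Gaussian integral shows that the functional is bounded on the span of the exponential vectors, and the Hahn–Banach theorem finishes the proof.

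Thus we need no holomorphy in several variables, no polarization estimate and no kernel theorem. The argument also improves the norm estimate of [12] and covers test functionals.

Several ideas are borrowed. Expansion in Chebyshev polynomials is Bernstein's method [4], and the use of $k^{-1}\log|h_k|$ goes back to Hartogs [9]. Both are classical in the theory of cross theorems [1], [19], where analytic discs have also been used [17]. The point here is that very little of that theory is required. The closest relatives of our Gaussian estimate are the Bargmann–Segal descriptions of Fock norms in [20], [6], and especially the finite-dimensional integrals in [7], [5]. Those works integrate over complex vectors. We integrate over real vectors times a phase, which is exactly where the growth hypothesis applies. The concluding duality step is the standard membership test for a reproducing kernel Hilbert space (cf. [2]).

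Section 2 contains two one-variable lemmas and the notation. The theorem is proved in Section 3, and Section 4 draws two consequences.

## 2. Preliminaries

### 2.1 Entire Functions of One Variable

Call a complex sequence $(a_k)$ **negligible** if $|a_k|^{1/k}\to0$. Such sequences form a vector space. For a continuous function $u$ on $[-1,1]$ put
$$
\hat u(k)=\frac1{2\pi}\int_{-\pi}^{\pi}u(\cos\theta)\,e^{-ik\theta}\,d\theta,\qquad k\in\mathbb N_0 .
$$

**Lemma 1** (Bernstein). *The function $u$ is the restriction of an entire function if and only if $(\hat u(k))$ is negligible.*

*Proof.* If $u$ is entire, the $\hat u(k)$ are Laurent coefficients of $u(\frac12(w+w^{-1}))$, which is holomorphic on $\mathbb C\setminus\{0\}$. Hence they are negligible.

Conversely, the Chebyshev polynomials, defined by $T_k(\cos\theta)=\cos k\theta$, satisfy $T_{k+1}=2tT_k-T_{k-1}$, so $|T_k(t)|\le(2|t|+1)^k$ on $\mathbb C$. If $(\hat u(k))$ is negligible, then $\hat u(0)+2\sum_{k\ge1}\hat u(k)T_k$ is entire. It equals $u$ on $[-1,1]$ by uniqueness of Fourier coefficients. □

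**Lemma 2.** *Let $h_k(z)=\sum_n a_{k,n}z^n$, $k\ge1$, be entire functions, uniformly bounded on each disc. If $(h_k(x))_k$ is negligible for every $x>0$, then $(a_{k,n})_k$ is negligible for every $n$.*

*Proof.* Using the principal square root, set
$$
\psi(w)=\frac{w}{\bigl(1+w+\sqrt{1+w^2}\,\bigr)^2},\qquad |w|\le1 .
$$
The expression in parentheses has positive real part. So $\psi$ is continuous on the closed disc and holomorphic inside, and $\psi(0)=0$. On the right half of the unit circle it is positive:
$$
\psi(e^{i\theta})=\bigl(2\cos(\theta/2)+\sqrt{2\cos\theta}\,\bigr)^{-2},\qquad|\theta|\le\pi/2 .
$$
After dividing all $h_k$ by one constant, we may assume $|h_k\circ\psi|\le1$. Jensen's inequality for $h_k\circ\psi$ gives
$$
\frac1k\log\frac1{|h_k(0)|}\ \ge\ \frac1{2\pi}\int_{-\pi}^{\pi}\frac1k\log\frac1{|h_k(\psi(e^{i\theta}))|}\,d\theta ,
$$
where the value $+\infty$ is allowed. The integrand is nonnegative, and it tends to $+\infty$ for $|\theta|\le\pi/2$. By Fatou's lemma the left side tends to $+\infty$. This is the assertion for $n=0$.

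It follows that the functions $(h_k(z)-h_k(0))/z$ are again negligible at every $x>0$. They are uniformly bounded on each disc by the maximum principle. Induction on $n$ completes the proof. □

### 2.2 Gaussian Spaces

Only the standard Gaussian measure $\gamma$ on $\mathbb R^d$ will be needed. The Hermite polynomials $H_\alpha$, $\alpha\in\mathbb N_0^d$, are orthogonal in $L^2(\gamma)$ with squared norms $\alpha!$. Moreover, $x^\alpha-H_\alpha$ is a linear combination of the $H_\beta$ with $|\beta|<|\alpha|$. For a homogeneous polynomial $Q(x)=\sum_{|\alpha|=n}a_\alpha x^\alpha$, Bessel's inequality therefore gives
$$
\sum_{|\alpha|=n}\alpha!\,|a_\alpha|^2\le\int|Q|^2\,d\gamma . \tag{1}
$$

### 2.3 Second Quantized Spaces

We use the setting of [12]. Let $\mathcal N=\bigcap_{p\ge0}\mathcal H_p$ be a real separable nuclear space, given by increasing compatible Hilbertian norms $|\cdot|_p$ with completions $\mathcal H_p$. For each $p$ there is $p'>p$ such that the embedding $\mathcal H_{p'}\to\mathcal H_p$ is Hilbert–Schmidt. The dual of $\mathcal H_p$ is $\mathcal H_{-p}$, and $\mathcal H_0$ is identified with its dual.

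The Fock space over a real Hilbert space $\mathcal K$ consists of the sequences of symmetric tensors $\varphi^{(n)}\in\mathcal K_{\mathbb C}^{\hat\otimes n}$ with $\|\varphi\|^2=\sum_n n!\,|\varphi^{(n)}|^2<\infty$. The exponential vectors $\phi_f=(f^{\otimes n}/n!)_n$ satisfy
$$
(\phi_f,\phi_g)=e^{(f,g)_{\mathcal K}},\qquad f,g\in\mathcal K . \tag{2}
$$
For $p,q\in\mathbb Z$, let $\Gamma_q(\mathcal H_p)$ be the Fock space over $(\mathcal H_p,\,2^{q/2}|\cdot|_p)$, with norm $\|\cdot\|_{p,q}$. Its dual is $\Gamma_{-q}(\mathcal H_{-p})$ under the bilinear pairing $\langle\!\langle\Phi,\varphi\rangle\!\rangle=\sum_n n!\,\langle\Phi^{(n)},\varphi^{(n)}\rangle$. The spaces of test and generalized functionals are
$$
(\mathcal N)=\bigcap_{p,q\ge0}\Gamma_q(\mathcal H_p),\qquad(\mathcal N)^*=\bigcup_{p,q\ge0}\Gamma_{-q}(\mathcal H_{-p}).
$$

**Definition 3.** *The **$S$-transform** of $\Phi\in(\mathcal N)^*$ is*
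$$
S\Phi(f)=\langle\!\langle\Phi,\phi_f\rangle\!\rangle=\sum_n\langle\Phi^{(n)},f^{\otimes n}\rangle,\qquad f\in\mathcal N .
$$

The map $S$ is injective. Indeed, the power series $\lambda\mapsto S\Phi(\lambda f)$ determines each $\langle\Phi^{(n)},f^{\otimes n}\rangle$, and the $f^{\otimes n}$ are total among symmetric tensors.

If $\Phi\in\Gamma_{-q}(\mathcal H_{-p})$ and $\xi\in\mathcal N_{\mathbb C}$, the Cauchy–Schwarz inequality gives
$$
\sum_n|\langle\Phi^{(n)},\xi^{\otimes n}\rangle|\le\sum_n|\Phi^{(n)}|_{-p}|\xi|_p^n\le\|\Phi\|_{-p,-q}\exp\bigl(2^{q-1}|\xi|_p^2\bigr). \tag{3}
$$
In particular, the series for $S\Phi$ converges uniformly on every $|\cdot|_p$-ball of $\mathcal N_{\mathbb C}$.

## 3. $U$-Functionals and the Characterization Theorem

**Definition 4** ([12]). *A function $F:\mathcal N\to\mathbb C$ is a **$U$-functional** if it has the following two properties.*

- **C.1** *For all $f,g\in\mathcal N$, the function $\mathbb R\ni\lambda\mapsto F(g+\lambda f)$ extends to an entire function.*
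- **C.2** *There are a continuous quadratic form $B$ on $\mathcal N$ and $C,K>0$ with $|F(zf)|\le C\exp(K|z|^2|B(f)|)$ for all $f\in\mathcal N$, $z\in\mathbb C$.*

Here $F(zf)$ denotes the extension in C.1 with $g=0$. By continuity and homogeneity, $|B|$ is at most a multiple of some $|\cdot|_p^2$. So C.2 is equivalent to a bound
$$
|F(zf)|\le C\exp\bigl(K|z|^2|f|^2\bigr),\qquad f\in\mathcal N,\ z\in\mathbb C, \tag{4}
$$
with $|\cdot|=|\cdot|_p$ for some $p$.

In the next two lemmas, $F$ satisfies C.1 and (4) for some Hilbertian norm $|\cdot|$ on $\mathcal N$. Define $P_n:\mathcal N\to\mathbb C$ by
$$
F(zf)=\sum_{n=0}^\infty P_n(f)\,z^n . \tag{5}
$$
Uniqueness of Taylor coefficients shows that $P_n(\lambda f)=\lambda^nP_n(f)$ for real $\lambda$.

**Lemma 5.** *On every finite-dimensional subspace of $\mathcal N$, the function $P_n$ is a homogeneous polynomial of degree $n$.*

*Proof.* Fix $f,g\in\mathcal N$ and put $u_n(t)=P_n(g+tf)$ for $t\in\mathbb R$. By (4), for each $R>0$ there is $M_R$ such that $|F(z(g+tf))|\le M_R$ for $|z|\le R$, $t\in[-1,1]$. Cauchy's inequality gives $|u_n|\le M_RR^{-n}$ on $[-1,1]$. Hence
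$$
u_n(t)=\lim_{x\downarrow0}x^{-n}\Bigl(F(xg+txf)-\sum_{j<n}u_j(t)x^j\Bigr)
$$
uniformly on $[-1,1]$. By C.1 and induction, every $u_n$ is continuous there.

Termwise integration now yields entire functions
$$
h_k(z):=\frac1{2\pi}\int_{-\pi}^{\pi}F\bigl(z(g+f\cos\theta)\bigr)e^{-ik\theta}\,d\theta=\sum_n\hat u_n(k)\,z^n ,
$$
bounded by $M_R$ for $|z|\le R$. For $x>0$, the function $t\mapsto F(xg+txf)$ has an entire extension by C.1. So $(h_k(x))_k$ is negligible by Lemma 1. By Lemma 2, each sequence $(\hat u_n(k))_k$ is negligible. By Lemma 1 again, $u_n$ agrees with an entire function on $[-1,1]$.

Replacing $f$ by $rf$ gives the same conclusion on $[-r,r]$ for every $r>0$. By the identity theorem, $u_n$ extends from $\mathbb R$ to an entire function. Exchanging $f$ and $g$, so does $v_n(t)=P_n(f+tg)$. Homogeneity gives
$$
u_n(t)=t^n\,v_n(1/t)
$$
for real, and hence for complex, $t\ne0$. The Laurent series on the right has no power above $t^n$. Thus $u_n$ is a polynomial of degree at most $n$.

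Consequently, for $e_1,\dots,e_d\in\mathcal N$, the function $P_n(x_1e_1+\dots+x_de_d)$ is a polynomial of degree at most $n$ in each $x_j$ separately. Lagrange interpolation at the nodes $0,\dots,n$, in one variable after another, shows that it is a polynomial in $x$. We already know that it is homogeneous of degree $n$. □

**Lemma 6.** *Let $|\cdot|_*$ be a second Hilbertian norm on $\mathcal N$, with associated Fock norm $\|\cdot\|_*$. Suppose that $\sum_j|e_j|^2\le\tau$ for every finite $|\cdot|_*$-orthonormal family $(e_j)$ in $\mathcal N$, and that $4K\tau<1$. Then, for all $f_1,\dots,f_m\in\mathcal N$ and $c_1,\dots,c_m\in\mathbb C$,*
$$
\Bigl|\sum_ic_iF(f_i)\Bigr|\le C\,(1-4K\tau)^{-1/4}\,\Bigl\|\sum_ic_i\phi_{f_i}\Bigr\|_* . \tag{6}
$$

*Proof.* Choose a basis $e_1,\dots,e_d$ of the span of the $f_i$ that is orthonormal for $|\cdot|_*$ and orthogonal for $|\cdot|$. Use it to identify this span with $\mathbb R^d$. By Lemma 5 we can write $P_n(x)=\sum_{|\alpha|=n}a_\alpha x^\alpha$.

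Parseval's identity for (5), together with (4), gives
$$
\sum_n|P_n(x)|^2=\frac1{2\pi}\int_{-\pi}^{\pi}|F(e^{i\theta}x)|^2\,d\theta\le C^2\exp\Bigl(2K\sum_j|e_j|^2x_j^2\Bigr).
$$
Integrate against $\gamma$ and apply (1):
$$
\sum_\alpha\alpha!\,|a_\alpha|^2\le C^2\prod_j\bigl(1-4K|e_j|^2\bigr)^{-1/2}\le C^2(1-4K\tau)^{-1/2}. \tag{7}
$$
The last step uses $\prod_j(1-s_j)\ge1-\sum_js_j$ for $s_j\in[0,1]$.

Put $b_\alpha=\sum_ic_if_i^\alpha$, where $f_i^\alpha$ is the monomial $x^\alpha$ evaluated at $f_i\in\mathbb R^d$. By (2) and (5),
$$
\sum_\alpha\frac{|b_\alpha|^2}{\alpha!}=\sum_{i,l}c_i\bar c_l\,e^{(f_i,f_l)_*}=\Bigl\|\sum_ic_i\phi_{f_i}\Bigr\|_*^2,
\qquad
\sum_ic_iF(f_i)=\sum_n\sum_{|\alpha|=n}a_\alpha b_\alpha .
$$
Now (6) follows from (7) and the Cauchy–Schwarz inequality. □

**Theorem 7** ([12, Theorem 11]). *A function $F:\mathcal N\to\mathbb C$ equals $S\Phi$ for some, necessarily unique, $\Phi\in(\mathcal N)^*$ if and only if $F$ is a $U$-functional.*

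*Proof.* Let $\Phi\in(\mathcal N)^*$. By (3), $S\Phi(g+\lambda f)$ is a series of polynomials in $\lambda$ that converges locally uniformly on $\mathbb C$. This gives C.1. Taking $\xi=zf$ in (3) gives C.2.

Conversely, let $F$ satisfy C.1 and (4) with $|\cdot|=|\cdot|_p$. Choose $p'>p$ such that $\iota:\mathcal H_{p'}\to\mathcal H_p$ is Hilbert–Schmidt. Then choose $q\ge0$ such that
$$
\rho:=2^{2-q}K\,\|\iota\|_{\rm HS}^2<1 .
$$
Lemma 6 applies with $|\cdot|_*=2^{q/2}|\cdot|_{p'}$ and $\tau=2^{-q}\|\iota\|_{\rm HS}^2$. It shows that
$$
\sum_ic_i\phi_{f_i}\longmapsto\sum_ic_iF(f_i)
$$
is a well-defined bounded linear functional on a subspace of $\Gamma_q(\mathcal H_{p'})$. By the Hahn–Banach theorem it extends, with the same norm, to some $\Phi\in\Gamma_{-q}(\mathcal H_{-p'})$. Then $S\Phi(f)=\langle\!\langle\Phi,\phi_f\rangle\!\rangle=F(f)$ for every $f\in\mathcal N$. □

The constant in (6) gives a quantitative statement.

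**Corollary 8.** *With $p'$, $q$ and $\rho<1$ as in the preceding proof,*
$$
\|S^{-1}F\|_{-p',-q}\le C\,(1-\rho)^{-1/4}.
$$

In this notation, Corollary 12 of [12] requires $\frac{e^2}2\rho<1$ and gives the larger bound $C(1-\frac{e^2}2\rho)^{-1/2}$.

## 4. Corollaries

The existence of an entire extension, which is the starting point in [12], is now a consequence of the theorem.

**Corollary 9.** *A $U$-functional $F$ has exactly one extension to $\mathcal N_{\mathbb C}$ that is entire on every complex line. The extension is continuous and, in the notation of Corollary 8,*
$$
|F(\xi)|\le C(1-\rho)^{-1/4}\exp\bigl(2^{q-1}|\xi|_{p'}^2\bigr).
$$

*Proof.* Existence, continuity and the bound follow from (3) applied to $S^{-1}F$. For uniqueness, the value at $g+if$ must be the value at $\lambda=i$ of the entire function in C.1. □

Lemma 6 also yields the characterization of test functionals, due to [11], [15], [16] and stated in this generality in [12, Theorem 15].

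**Theorem 10.** *A function $F:\mathcal N\to\mathbb C$ equals $S\varphi$ for some $\varphi\in(\mathcal N)$ if and only if it satisfies C.1 and, for all $p\ge0$ and $\varepsilon>0$, there is $C_{p,\varepsilon}$ with*
$$
|F(zf)|\le C_{p,\varepsilon}\exp\bigl(\varepsilon|z|^2|f|_{-p}^2\bigr),\qquad f\in\mathcal N,\ z\in\mathbb C .
$$

*Proof.* For necessity, use (3) with $(p,q)$ replaced by $(-p,-q)$ and $q$ large.

For sufficiency, fix $r,q\ge0$ and choose $p>r$ such that $\iota:\mathcal H_p\to\mathcal H_r$ is Hilbert–Schmidt. The dual embedding $\mathcal H_{-r}\to\mathcal H_{-p}$ has the same Hilbert–Schmidt norm. Apply Lemma 6 with
$$
|\cdot|=|\cdot|_{-p},\qquad|\cdot|_*=2^{-q/2}|\cdot|_{-r},\qquad\tau=2^q\|\iota\|_{\rm HS}^2,
$$
and with $K=\varepsilon$ so small that $4\varepsilon\tau<1$. As in Theorem 7, we obtain a bounded functional on $\Gamma_{-q}(\mathcal H_{-r})$, that is, an element $\varphi_{r,q}\in\Gamma_q(\mathcal H_r)$, with $S\varphi_{r,q}=F$. Since $S$ is injective, all the $\varphi_{r,q}$ coincide. Their common value lies in $(\mathcal N)$. □
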